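# A Short Proof of the Regret Bound for Robust Batch Policy Learning in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the offline method of Qi and Liao (2020), which learns a policy maximizing the worst average reward over a total variation ball around its stationary distribution. Their main theorem bounds the regret by a multiple of $\log N/\sqrt N$, where $N$ is the total number of decision points. We give a short, self-contained proof. One uniform deviation inequality makes the analysis of both nuisance estimators deterministic, and one argument covers the two of them. No peeling and no iterative improvement of rates is needed. The proof also replaces $\log N$ by $\sqrt{\log N}$ in the leading term, with an explicit constant that does not depend on the mixing rate.

## 1. Introduction

A policy learned from batch data is often deployed over an unknown horizon and from an unknown initial distribution. To guard against both, Qi and Liao (2020), henceforth QL, score a policy by its smallest mean reward over distributions near its stationary one. They estimate this score by a doubly robust formula and maximize the estimate over a policy class. Their main result (QL, Theorem 6) is a regret bound that vanishes as either the number or the length of the trajectories grows.

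The difficulty lies in two nuisance functions, a relative value function and a density ratio. Both depend on the policy, and both are fitted by nested penalized regressions on the same dependent data. QL's proof extends that of Liao et al. (2022) for independent trajectories of fixed length. It uses ten lemmas, including three peeling arguments in which every shell has its own block length. It treats the two nuisance functions separately, and it improves a slow rate for the ratio by repeated substitution.

Our proof rests on three observations.

1. Every random term in the nuisance analysis is the empirical mean of a product of two functions. After rescaling, all these products lie in one fixed class, so one concentration event suffices (Lemma 1).
2. On that event, both nuisance problems reduce to the same inequality $E^2\lesssim\tau E$. Here $E$ is the estimation error plus the weighted penalty and $\tau$ is the target rate. This gives the rate in one step (Theorem 2).
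3. The leading term of the regret is a martingale, so it needs only a finite net and an elementary exponential bound (Theorem 4).

Several ingredients come from earlier work. Nested, or coupled, estimators go back to Antos et al. (2008), Farahmand et al. (2016) and Liao et al. (2021). Liao et al. (2022) note that both nuisance estimators have this form. We take from QL the doubly robust decomposition, the contraction step in Lemma 2, and the use of a first-order condition on the cross term in Theorem 2. Combining a basic inequality with local concentration is classical; see van de Geer (2000) and the survey of van der Laan (2026). Product classes and rescaling by the penalty norm are used by Dikkala et al. (2020) for minimax estimators, and Uehara et al. (2021) give related results in offline reinforcement learning. Our reduction to independent samples is a simple form of the blocking of Yu (1994). Martingale concentration was applied to policy learning by Zhan et al. (2021). Our contribution is the reduction of the whole theorem to these steps.

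Sections 2–4 describe the model, the criterion and the estimator. Section 5 states the assumptions and results, and Section 6 concludes. The Appendix contains all proofs. The only external result they invoke is Bernstein's inequality.

## 2. Framework

### 2.1. Time-homogeneous Markov Decision Processes

Consider a state space $\mathcal S$, a finite action space $\mathcal A$, a transition kernel $P$, and a known reward $\mathcal R(s)$ with $|\mathcal R|\le R_{\max}$. Let $\Pi$ be a class of time-invariant Markov policies. Each $\pi\in\Pi$ has a stationary state distribution $d^\pi$. For a state-action function $f$, define

$$U^\pi f(s,a,s')=\sum_{a'}\pi(a'|s')f(s',a')-f(s,a),\qquad \mathcal P^\pi f(s,a)=\mathbb E_\pi[f(S_2,A_2)\mid S_1=s,A_1=a].$$

We write $d^\pi(f)$ for the mean of $f$ under $d^\pi(s)\pi(a|s)$.

### 2.2. Batch Data

The data are $n$ i.i.d. trajectories of length $T_0$, generated by a behavior policy $\pi_b$. List their $N=nT_0$ transitions $Z=(S,A,S')$, one trajectory after another, as $Z_1,\dots,Z_N$. Under Assumption 1 below they share a law $\mathbb P$. Let $\mathbb P_N$ be their empirical measure and $\|\cdot\|$ the $L^2(\mathbb P)$ norm. The ratio function and its scaled version are

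$$\omega^\pi(s,a)=\frac{d^\pi(s)\pi(a|s)}{d^{\pi_b}(s,a)},\qquad e^\pi=\frac{\omega^\pi}{\|\omega^\pi\|^2}.$$

Since $\mathbb P\omega^\pi=1$, we have $\|\omega^\pi\|\ge1$ and $\omega^\pi=e^\pi/\mathbb Pe^\pi$.

## 3. The Robust Criterion and Its Dual Form

Fix $c\in[0,1)$. Let $\Lambda_c^\pi$ be the set of probability measures $\nu\ll d^\pi$ with $\sup_B|\nu(B)-d^\pi(B)|\le c$. The robust value of $\pi$ is $\inf_{\nu\in\Lambda^\pi_c}\mathbb E_\nu\mathcal R$. Put $\bar B=[-R_{\max},R_{\max}]$, $R_{\min}=\inf_s\mathcal R(s)$, and

$$r_\beta=\beta-\frac{(\beta-\mathcal R)_+}{1-c},\qquad M(\beta,\pi)=\mathbb E_{d^\pi}r_\beta .$$

The following duality is known (Shapiro 2017; QL, Theorem 1). We include a direct proof.

**Theorem 1.** *If the essential infimum of $\mathcal R$ under $d^\pi$ is $R_{\min}$, then*

$$\inf_{\nu\in\Lambda_c^\pi}\mathbb E_\nu\mathcal R=cR_{\min}+(1-c)\max_{\beta\in\bar B}M(\beta,\pi).$$

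## 4. Statistical Estimation

### 4.1. Nuisance Functions Estimation

Let $Q^{\pi,\beta}$ and $H^\pi$ be the relative value functions of the rewards $r_\beta$ and $1-e^\pi$, normalized to vanish at a fixed state-action pair. They solve the Bellman equations

$$\mathbb E[r_\beta(S)-M(\beta,\pi)+U^\pi Q^{\pi,\beta}\mid S,A]=0,\qquad \mathbb E[1+U^\pi H^\pi\mid S,A]=e^\pi. \tag{1}$$

We write QL's two estimators in one notation. Fix $(\pi,\beta)$ and $j\in\{1,2\}$. For a parameter $\theta=(\eta,f)$, let $Y_\theta=y-\eta+U^\pi f$, with the following choices.

| Problem | $y$ | Range of $\theta$ | True value $\theta_0=(\eta_0,f_0)$ | $g_0=\mathbb E[Y_{\theta_0}\mid S,A]$ |
|---|---|---|---|---|
| $j=1$ | $r_\beta$ | $\mathbb R\times\mathcal F_1$ | $(M(\beta,\pi),Q^{\pi,\beta})$ | $0$ |
| $j=2$ | $1$ | $\{0\}\times\mathcal F_2$ | $(0,H^\pi)$ | $e^\pi$ |

Here $\mathcal F_j$ and $\mathcal G_j$ are classes of state-action functions, with penalties $J_1$ and $J_2$ respectively. The estimators are

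$$\hat g_\theta\in\arg\min_{g\in\mathcal G_j}\ \mathbb P_N(Y_\theta-g)^2+\mu_jJ_2^2(g), \tag{2}$$

$$\hat\theta=(\hat\eta,\hat f)\in\arg\min_\theta\ \mathbb P_N\hat g_\theta^2+\lambda_jJ_1^2(f). \tag{3}$$

Problem 1 gives $\hat Q^{\pi,\beta}=\hat f$. Problem 2 gives $\hat e^\pi=\hat g_{\hat\theta}$ and $\hat\omega^\pi=\hat e^\pi/\mathbb P_N\hat e^\pi$. As in QL, minimizers are taken to exist. Our bounds hold for any choice among them.

### 4.2. The Learning Method

The doubly robust estimate of $M$ and the learned policy $\hat\pi$ are

$$\widehat M_N(\beta,\pi)=\mathbb P_N\big[\hat\omega^\pi(r_\beta+U^\pi\hat Q^{\pi,\beta})\big],\qquad(\hat\beta,\hat\pi)\in\arg\max_{\beta\in\bar B,\ \pi\in\Pi}\widehat M_N(\beta,\pi).$$

Maximizing over $\beta\in\mathbb R$ changes nothing. Indeed, moving $\beta$ outward from an endpoint of $\bar B$ subtracts a nonnegative constant from $r_\beta$. The unpenalized $\eta$ absorbs this constant in (3), and $\widehat M_N$ decreases by the same amount.

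## 5. Theoretical Results

**Notation.** Let $\mathcal N(\epsilon,\cdot,\cdot)$ denote covering numbers. With $\mathrm{VC}(\Pi)$ and $\alpha$ as in the assumptions below, put

$$v=1+\mathrm{VC}(\Pi),\qquad \rho^2=\Big(\frac{v\log N}{N}\Big)^{\frac1{1+\alpha}},\qquad \tau^2=\rho^2\log N=v^{\frac1{1+\alpha}}(\log N)^{\frac{2+\alpha}{1+\alpha}}N^{-\frac1{1+\alpha}}.$$

Throughout, $\mu_j\simeq\lambda_j\simeq\tau^2$, which is the tuning in QL's Theorem 6. Constants in $\lesssim$ and $O(\cdot)$ may depend on $c$, $R_{\max}$, $|\mathcal A|$, and the constants in the assumptions and the tuning. They do not depend on $N$, $v$, $\pi$ or $\beta$. The threshold for "large $N$" may also depend on $v$, but not on how $N$ splits into $n$ and $T_0$.

### 5.1. Technical Assumptions

**Assumption 1.** Under $\pi_b$, the process $\{(S_t,A_t)\}$ is stationary, its density $d^{\pi_b}$ is positive, and its $\boldsymbol\beta$-mixing coefficients satisfy $\boldsymbol\beta(k)\le\beta_0e^{-\beta_1k}$ with $\beta_1>0$.

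**Assumption 2.** The class $\Pi$ carries a metric $d_\Pi$, and the following hold.

(a) The quantities $\pi(a|s)$, $\omega^\pi(s,a)$, $Q^{\pi,\beta}(s,a)$ and $M(\beta,\pi)$ are $C_1$-Lipschitz in $(\pi,\beta)\in\Pi\times\bar B$, for every $(s,a)$.

(b) $\log\mathcal N(\epsilon,\Pi,d_\Pi)\le C_2\mathrm{VC}(\Pi)\log(1/\epsilon)$ for $0<\epsilon\le1/2$.

(c) There is a sequence $\bar\alpha_t\to0$ such that $\|(\mathcal P^\pi)^tf-d^\pi(f)\|\le C_3\bar\alpha_t\|f\|$ for all $\pi$, $f$ and $t\ge1$.

(d) $W:=\sup_\pi\|\omega^\pi\|_\infty<\infty$.

**Assumption 3.** Each of $\mathcal F_1,\mathcal F_2,\mathcal G_1,\mathcal G_2$ is either uniformly bounded or a linear space of bounded functions. The penalties are seminorms induced by semi-inner products $J_1(\cdot,\cdot)$ and $J_2(\cdot,\cdot)$. For some $\alpha\in(0,1)$, each class $\mathcal H$ with its penalty $J$ satisfies

$$\log\mathcal N\big(\epsilon,\{h\in\mathcal H:J(h)\le K\},\|\cdot\|_\infty\big)\le C_4(K/\epsilon)^{2\alpha}\qquad(\epsilon,K>0).$$

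For the last assumption, let $g_\theta$ minimize $\|Y_\theta-g\|$ over $\mathcal G_j$, with $g_{\theta_0}=g_0$. Define the Bellman error $b_\theta=\mathbb E[Y_\theta-Y_{\theta_0}\mid S,A]$.

**Assumption 4.** For $j=1,2$, all $(\pi,\beta)\in\Pi\times\bar B$ and all $\theta=(\eta,f)$:

(a) $f_0\in\mathcal F_j$, $J_1(f_0)\le C_5$ and $g_0\in\mathcal G_j$.

(b) $\|g_\theta-g_0\|\ge\kappa\|b_\theta\|$, where $\kappa>0$.

(c) $J_2(g_\theta)\le C_5(1+J_1(f))$.

(d) The inner regressions satisfy the first-order conditions

$$\mathbb P[(Y_\theta-g_\theta)g]=0\ \ (g\in\mathcal G_j),\qquad \mathbb P_N[(Y_\theta-\hat g_\theta)g_0]=\mu_jJ_2(\hat g_\theta,g_0).$$

**Remark 1.** These are QL's Assumptions 1–5, with their last two merged, in the form in which their proofs use them. Three points need comment.

- QL print (b) as an infimum over errors of norm one and apply it in the homogeneous form above. They also restrict it to $|\eta|\le R_{\max}$ and take $\hat\eta$ to lie in that range. We use (b) only at $\hat\theta$, so that reading is covered too.
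- QL do not list (d), but they use both identities as consequences of optimality. The first opens their analysis of the lower-level regression. The second is used to bound the term $I_3$ in their Decomposition lemma. Both hold automatically when $\mathcal G_j$ is a linear space.
- QL require all four classes to be uniformly bounded. We also allow linear spaces, such as the reproducing kernel Hilbert spaces in which they compute the estimator.

### 5.2. Finite Sample Error Bounds for Nuisance Functions

Let $\Omega_N$ be the event of Lemma 1 in the Appendix. For large $N$ it has probability at least $1-1/(2N)$.

**Theorem 2.** *Let Assumptions 1–4 hold and let $N$ be large. On $\Omega_N$, for $j=1,2$ and all $(\pi,\beta)\in\Pi\times\bar B$,*

$$|\hat\eta|+J_1(\hat f)+J_2(\hat g_{\hat\theta})\lesssim1,\qquad \|\hat g_{\hat\theta}-g_0\|+\|b_{\hat\theta}\|+|\hat\eta-\eta_0|\lesssim\tau .$$

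**Remark 2.** For the ratio, this gives a squared error of order $N^{-1/(1+\alpha)}$ up to logarithms. The iteration in QL's Theorem 3 approaches this exponent without reaching it.

### 5.3. A Uniform Linear Expansion

Define the influence function and its largest variance by

$$\psi^{\pi,\beta}=\omega^\pi\big(r_\beta-M(\beta,\pi)+U^\pi Q^{\pi,\beta}\big),\qquad\Sigma=\sup_{\pi\in\Pi,\,\beta\in\bar B}\|\psi^{\pi,\beta}\|^2 .$$

**Theorem 3.** *Let Assumptions 1–4 hold and let $N$ be large. On $\Omega_N$,*

$$\sup_{\pi\in\Pi,\,\beta\in\bar B}\big|\widehat M_N(\beta,\pi)-M(\beta,\pi)-\mathbb P_N\psi^{\pi,\beta}\big|\lesssim\tau^2 .$$

### 5.4. Regret Guarantee

Following QL, set

$$\mathrm{Regret}(\hat\pi)=\sup_{\pi\in\Pi,\,\beta\in\bar B}M(\beta,\pi)-\max_{\beta\in\bar B}M(\beta,\hat\pi).$$

If the condition of Theorem 1 holds for every $\pi\in\Pi$, the loss in robust value equals $(1-c)\,\mathrm{Regret}(\hat\pi)$. The bounds below then apply to that loss as well.

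**Theorem 4.** *Let Assumptions 1–4 hold. For large $N$, with probability at least $1-1/N$,*

$$\mathrm{Regret}(\hat\pi)\le6\sqrt{\frac{(C_2\mathrm{VC}(\Pi)+3)\,\Sigma\,\log N}{N}}+O(\tau^2). \tag{4}$$

*In particular, if $\Sigma>0$, then for all sufficiently large $N$, with probability at least $1-1/N$,*

$$\mathrm{Regret}(\hat\pi)\le\log(N)\sqrt{\frac{(\mathrm{VC}(\Pi)+1)\,\Sigma}{N}}. \tag{5}$$

**Remark 3.** Inequality (5) is QL's Theorem 6, with their constant $C_9$ equal to one. Their proof also absorbs a positive remainder into the leading term, so it also presupposes $\Sigma>0$. When $\Sigma=0$, (4) gives a regret of $O(\tau^2)=o(N^{-1/2})$, and we do not claim that the regret is exactly zero.

## 6. Discussion

The mixing of the data enters the proof only through Lemma 1. Theorems 2 and 3 are deterministic consequences of that lemma, so they extend to any sampling scheme with marginal law $\mathbb P$ for which it holds. The spare logarithm in the tuning is useful: because $\rho/\tau\to0$, the penalties absorb every quadratic fluctuation, whatever the constants. We have not tried to optimize the remainder in (4) or the threshold on $N$.

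## References

Antos, A., Szepesvári, C., and Munos, R. (2008). Learning near-optimal policies with Bellman-residual minimization based fitted policy iteration and a single sample path. *Machine Learning* 71, 89–129.

Boucheron, S., Lugosi, G., and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Cesa-Bianchi, N., Mansour, Y., and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. *Machine Learning* 66, 321–352.

Dikkala, N., Lewis, G., Mackey, L., and Syrgkanis, V. (2020). Minimax estimation of conditional moment models. arXiv:2006.07201.

Farahmand, A.-m., Ghavamzadeh, M., Szepesvári, C., and Mannor, S. (2016). Regularized policy iteration with nonparametric function spaces. *Journal of Machine Learning Research* 17(139), 1–66.

Liao, P., Klasnja, P., and Murphy, S. (2021). Off-policy estimation of long-term average outcomes with applications to mobile health. *Journal of the American Statistical Association* 116. arXiv:1912.13088.

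Liao, P., Qi, Z., Wan, R., Klasnja, P., and Murphy, S. (2022). Batch policy learning in average reward Markov decision processes. *Annals of Statistics* 50. arXiv:2007.11771.

Qi, Z., and Liao, P. (2020). Robust batch policy learning in Markov decision processes. arXiv:2011.04185.

Shapiro, A. (2017). Distributionally robust stochastic programming. *SIAM Journal on Optimization* 27, 2258–2275.

Uehara, M., Imaizumi, M., Jiang, N., Kallus, N., Sun, W., and Xie, T. (2021). Finite sample analysis of minimax offline reinforcement learning: completeness, fast rates and first-order efficiency. arXiv:2102.02981.

van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge University Press.

van der Laan, L. (2026). A researcher's guide to empirical risk minimization. arXiv:2602.21501.

Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Annals of Probability* 22, 94–116.

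Zhan, R., Ren, Z., Athey, S., and Zhou, Z. (2021). Policy learning with adaptively collected data. arXiv:2105.02344.

## Appendix: Technical Proofs

We drop the indices $\pi,\beta,j$ when they are clear. From Section A.2 on, $N$ is large.

### A.1. Proof of Theorem 1

Write $d=d^\pi$. For $\beta\ge R_{\min}$, the function $\min(\mathcal R,\beta)$ takes values in $[R_{\min},\beta]$. Every $\nu\in\Lambda^\pi_c$ therefore satisfies

$$\mathbb E_\nu\mathcal R\ge\mathbb E_d\min(\mathcal R,\beta)-c(\beta-R_{\min})=cR_{\min}+(1-c)M(\beta,\pi).$$

Smaller $\beta$ can be ignored, since then $M(\beta,\pi)=\beta<M(R_{\min},\pi)$.

Conversely, let $\beta\in\bar B$ be a $(1-c)$-quantile of $\mathcal R$ under $d$. Let $d'\le d$ be the measure of mass $1-c$ that keeps all of $d$ on $\{\mathcal R<\beta\}$ and a suitable fraction on $\{\mathcal R=\beta\}$. Then $\int\mathcal R\,\mathrm dd'=(1-c)M(\beta,\pi)$. For $\epsilon>0$, the measure $\nu=d'+c\,d(\cdot\mid\mathcal R\le R_{\min}+\epsilon)$ lies in $\Lambda_c^\pi$, and

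$$\mathbb E_\nu\mathcal R\le(1-c)M(\beta,\pi)+c(R_{\min}+\epsilon).$$

Let $\epsilon\to0$. ∎

### A.2. Two Lemmas

Let $\mathcal B$ consist of the following functions of a transition, where $k$ ranges over the positive integers and $(\pi,\beta)$ over $\Pi\times\bar B$:

- $1$, $r_\beta$ and $\psi^{\pi,\beta}$;
- $g/k$, for $g\in\mathcal G_1\cup\mathcal G_2$ with $J_2(g)\le k$;
- $U^\pi f/k$, for $f\in\mathcal F_1\cup\mathcal F_2$ with $J_1(f)\le k$.

Say that $u$ has *size* $K$ if it is a linear combination of at most five elements of $\mathcal B$, with coefficients in $[-K,K]$. Thus $g\in\mathcal G_j$ has size $1+J_2(g)$, and $U^\pi f$ has size $1+J_1(f)$.

**Lemma 1.** *There is an event $\Omega_N$ of probability at least $1-1/(2N)$ on which, for all $u_1,u_2$ of sizes $K_1,K_2$,*

$$|(\mathbb P_N-\mathbb P)(u_1u_2)|\lesssim\rho\|u_1u_2\|+\rho^2K_1K_2. \tag{6}$$

*In particular, if both have size $O(K)$, then*

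$$|(\mathbb P_N-\mathbb P)(u_1u_2)|\lesssim\frac\rho\tau\,(\|u_2\|+\tau K)^2. \tag{7}$$

**Proof.** *Entropy.* Let $\mathcal H$ be one of the four classes. Each set $k^{-1}\{h\in\mathcal H:J(h)\le k\}$ has sup-norm entropy at most $C_4\epsilon^{-2\alpha}$. If $\mathcal H$ is linear, these sets coincide, and they are uniformly bounded because they have a finite cover. If $\mathcal H$ is bounded by $F$, those with $k>F/\epsilon$ lie within $\epsilon$ of zero. In both cases their union is uniformly bounded and has entropy $O(\epsilon^{-2\alpha})$ for $\epsilon\le1$.

By Assumption 2(a), $U^\pi f$ is Lipschitz in $(\pi,f)$ on bounded sets, in the sup norm. With Assumptions 2(d) and 4(a), it follows that $r_\beta$ and $\psi^{\pi,\beta}$ are uniformly bounded and Lipschitz in $(\pi,\beta)$. Sums and products are also Lipschitz on bounded sets. Let $\mathcal U$ be the class of products of two functions of size 1. By Assumption 2(b), $\mathcal U$ is uniformly bounded and

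$$\log\mathcal N(\epsilon,\mathcal U,\|\cdot\|_\infty)\le C_0v\epsilon^{-2\alpha}\qquad(0<\epsilon\le1)$$

for a constant $C_0\ge1$. By scaling, (6) follows once we show that

$$|(\mathbb P_N-\mathbb P)u|\lesssim\rho(\|u\|+\rho)\quad\text{for all }u\in\mathcal U. \tag{8}$$

Then (7) follows from $\|u_1u_2\|\lesssim K\|u_2\|$ and $\rho\le\tau$.

*Independent samples.* Let $\mathbb P_m$ be the empirical measure of $m\gtrsim N/\log N$ i.i.d. draws from $\mathbb P$. For a fixed bounded $\ell$, Bernstein's inequality (Boucheron et al. 2013, Theorem 2.10) gives, with probability at least $1-2e^{-x}$,

$$|(\mathbb P_m-\mathbb P)\ell|\le\|\ell\|\sqrt{2x/m}+\|\ell\|_\infty\,x/m .$$

Put $\epsilon_k=2^{-k}\rho$ for $0\le k\le k^*$, where $k^*$ is the first index with $\epsilon_k\le\rho^2$. Then $2^{k}\rho\le2$ for these $k$. For $u\in\mathcal U$, let $u^{(k)}$ be a nearest point in a minimal sup-norm $\epsilon_k$-net. Set $\ell_0=u^{(0)}$ and $\ell_k=u^{(k)}-u^{(k-1)}$.

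There are at most $e^{x_k}$ possible values of $\ell_k$, where $x_k=2C_0v\epsilon_k^{-2\alpha}$. By the definition of $\rho$, we have $x_k/m\lesssim4^{k\alpha}\rho^2\lesssim1$. Apply Bernstein's inequality to all these functions with $x=2x_k$. Note that $\|\ell_0\|\le\|u\|+\rho$ and $\|\ell_0\|_\infty\lesssim1$, while $\|\ell_k\|_\infty\le3\epsilon_k$ for $k\ge1$. Outside an event of probability $2(k^*+1)e^{-x_0}$, we get for all $u$

$$|(\mathbb P_m-\mathbb P)\ell_0|\lesssim\rho(\|u\|+\rho),\qquad|(\mathbb P_m-\mathbb P)\ell_k|\lesssim2^{-k(1-\alpha)}\rho^2\quad(k\ge1).$$

Since $\alpha<1$ and $\|u-\sum_k\ell_k\|_\infty\le\rho^2$, summing gives (8) for $\mathbb P_m$.

*Dependent samples.* Split $Z_1,\dots,Z_N$ into residue classes modulo $L=1+\lceil3\beta_1^{-1}\log N\rceil$. Each class has $m\gtrsim N/\log N$ members. Consecutive members either lie in different trajectories or are $L$ steps apart in the same one. So the joint law of a member and its predecessors in the class is within $\boldsymbol\beta(L-1)\le\beta_0N^{-3}$, in total variation, of the product of the two marginal laws. By induction, the law of the class is within $m\beta_0N^{-3}$ of that of an i.i.d. sample.

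Hence (8) holds for all $L$ subsamples, except with probability

$$\beta_0N^{-2}+2L(k^*+1)e^{-x_0}\le\frac1{2N}.$$

Here we used $L,k^*\lesssim\log N$ and $x_0\ge(N/\log N)^{\alpha/(1+\alpha)}$. Finally, $\mathbb P_N$ is a convex combination of the $L$ empirical measures, so it satisfies (8) too. ∎

**Lemma 2.** *For bounded $f$, we have $\mathbb P[\omega^\pi U^\pi f]=0$ and $\|\omega^\pi U^\pi f\|\lesssim\|\mathbb E[U^\pi f\mid S,A]\|$.*

**Proof.** Subtracting a constant from $f$ does not change $Uf$, so assume $d^\pi(f)=0$. Weighting $\mathbb P$ by $\omega$ gives a stationary transition under $\pi$. If we then draw $A'\sim\pi(\cdot|S')$, the pairs $(S,A)$ and $(S',A')$ have the same law, and $Uf$ is a conditional mean of $f(S',A')-f(S,A)$. Therefore $\mathbb P[\omega Uf]=0$, and

$$\|\omega Uf\|^2\le W\,\mathbb P[\omega(Uf)^2]\le4W\,\mathbb P[\omega f^2]\le4W^2\|f\|^2 .$$

Let $h=f-\mathcal Pf=-\mathbb E[Uf\mid S,A]$, so that $d^\pi(h)=0$. Fix $t$ with $C_3\bar\alpha_t\le1/2$. Applying Assumption 2(c) to each term of $f=\sum_{k<t}\mathcal P^kh+\mathcal P^tf$ gives $\|f\|\le O(\|h\|)+\|f\|/2$. Thus $\|f\|\lesssim\|h\|$. ∎

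### A.3. Proof of Theorem 2

Work on $\Omega_N$, and put $K_\theta=1+|\eta|+J_1(f)$. Both $Y_\theta$ and $g_\theta$ have size $O(K_\theta)$, the latter by Assumption 4(c). Also $K_{\theta_0}\lesssim1$ and $J_2(g_0)\lesssim1$.

**Step 1: the inner regression.** We show that, for every $\theta$,

$$\|\hat g_\theta-g_\theta\|\lesssim\tau K_\theta,\qquad J_2(\hat g_\theta)\lesssim K_\theta. \tag{9}$$

Let $h=\hat g_\theta-g_\theta$ and $K'=K_\theta+J_2(\hat g_\theta)$. The difference of losses

$$(Y_\theta-\hat g_\theta)^2-(Y_\theta-g_\theta)^2=(\hat g_\theta+g_\theta-2Y_\theta)\,h$$

is a product of two functions of size $O(K')$. Its $\mathbb P$-mean is $\|h\|^2$, by the first identity in Assumption 4(d). Its $\mathbb P_N$-mean is at most $\mu J_2^2(g_\theta)-\mu J_2^2(\hat g_\theta)$, by (2). So (7) gives

$$(\|h\|+\tau K')^2\lesssim\|h\|^2+\mu J_2^2(\hat g_\theta)+\tau^2K_\theta^2\lesssim\tau^2K_\theta^2+\frac\rho\tau(\|h\|+\tau K')^2 .$$

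Since $\rho/\tau=(\log N)^{-1/2}\to0$, the last term can be absorbed on the left. This proves (9).

**Step 2: identification.** Put

$$K=K_{\hat\theta},\qquad\Delta=\|\hat g_{\hat\theta}-g_0\|,\qquad E=\Delta+\tau K,\qquad w=Y_{\hat\theta}-Y_{\theta_0}=\eta_0-\hat\eta+U(\hat f-f_0).$$

Assumption 4(b) and (9) give $\|b_{\hat\theta}\|\lesssim E$. By Lemma 2, $\eta_0-\hat\eta=\mathbb P[\omega w]=\mathbb P[\omega b_{\hat\theta}]$. Hence

$$\|b_{\hat\theta}\|+|\hat\eta-\eta_0|\lesssim E. \tag{10}$$

It follows that $K\lesssim1+J_1(\hat f)+\Delta+\tau K$. As $\tau\to0$, the term $\tau K$ can be absorbed, and so

$$E^2\lesssim\tau^2+\Delta^2+\lambda J_1^2(\hat f). \tag{11}$$

**Step 3: the outer regression.** Compare $\hat\theta$ with $\theta_0$ in (3), and expand both squares around $g_0$:

$$\mathbb P_N(\hat g_{\hat\theta}-g_0)^2+\lambda J_1^2(\hat f)\le\mathbb P_N(\hat g_{\theta_0}-g_0)^2+\lambda J_1^2(f_0)-2\,\mathbb P_N[g_0(\hat g_{\hat\theta}-\hat g_{\theta_0})]. \tag{12}$$

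The first two terms on the right are $O(\tau^2)$, by (7) and by (9) at $\theta_0$.

The cross term vanishes when $j=1$. When $j=2$, the second identity in Assumption 4(d) gives

$$\mathbb P_N[g_0(\hat g_{\hat\theta}-\hat g_{\theta_0})]=\mathbb P_N[g_0w]-\mu\{J_2(\hat g_{\hat\theta},g_0)-J_2(\hat g_{\theta_0},g_0)\}.$$

The penalty part is $O(\tau^2K)$, by (9) and the Cauchy–Schwarz inequality. Moreover, in this case $w=U(\hat f-f_0)$ and $g_0=\omega/\|\omega\|^2$. Lemma 2 and (10) therefore give $\mathbb P[g_0w]=0$ and $\|g_0w\|\lesssim E$. By (6), $|\mathbb P_N[g_0w]|\lesssim\rho E+\rho^2K$. Since $\rho\le\tau\le\tau K\le E$, the right side of (12) is $O(\tau E)$ in both problems.

On the left side of (12), (7) and (9) let us replace $\mathbb P_N(\hat g_{\hat\theta}-g_0)^2$ by $\Delta^2$ at a cost of $O((\rho/\tau)E^2)$. Combining this with (11),

$$E^2\lesssim\tau E+\frac\rho\tau E^2 .$$

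Thus $E\lesssim\tau$, which means that $\Delta\lesssim\tau$ and $K\lesssim1$. The remaining claims follow from (9) and (10). ∎

### A.4. Proof of Theorem 3

Work on $\Omega_N$. By Theorem 2 with $j=2$, the function $\hat e$ has size $O(1)$ and $\|\hat e-e\|\lesssim\tau$. Hence $|\mathbb P_N\hat e-\mathbb Pe|\lesssim\tau$ by (6), while $\mathbb Pe=\|\omega\|^{-2}\ge1/W$. So $\omega=e/\mathbb Pe$ and $\hat\omega-\omega$ have size $O(1)$, and $\|\hat\omega-\omega\|\lesssim\tau$.

Put $\xi=r_\beta-M+UQ$ and $V=U(\hat Q-Q)$. By Theorem 2 with $j=1$, both $V$ and $\xi+V$ have size $O(1)$, and

$$\|\mathbb E[V\mid S,A]\|=\|b_{\hat\theta}+\hat\eta-\eta_0\|\lesssim\tau .$$

Since $\mathbb P_N\hat\omega=1$ and $\psi=\omega\xi$,

$$\widehat M_N-M-\mathbb P_N\psi=\mathbb P_N[(\hat\omega-\omega)(\xi+V)]+\mathbb P_N[\omega V].$$

Both products have norm $O(\tau)$, the second by Lemma 2. By (6), we may replace $\mathbb P_N$ by $\mathbb P$ on the right at a cost of $O(\rho\tau)$. The second mean is then zero, by Lemma 2. By (1), the first equals $\mathbb P\big[(\hat\omega-\omega)\,\mathbb E[V\mid S,A]\big]$, which is $O(\tau^2)$ by the Cauchy–Schwarz inequality. ∎

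### A.5. Proof of Theorem 4

Since $(\hat\beta,\hat\pi)$ maximizes $\widehat M_N$, Theorem 3 gives, on $\Omega_N$,

$$\mathrm{Regret}(\hat\pi)\le2\sup_{\pi,\beta}|\widehat M_N-M|\le2\sup_{\pi,\beta}|\mathbb P_N\psi^{\pi,\beta}|+O(\tau^2). \tag{13}$$

Also on $\Omega_N$, (6) gives, for all $(\pi,\beta)$,

$$\mathbb P_N\psi^2\le\Sigma+O(\rho\sqrt\Sigma+\rho^2)\le\sigma^2:=2\Sigma+\tau^2 .$$

Put $x=(C_2\mathrm{VC}(\Pi)+3)\log N$ and $t=\sigma^{-1}\sqrt{x/N}$. Since $\sqrt{x/N}\lesssim\rho^{1+\alpha}=o(\tau)$, we have $t\|\psi\|_\infty\le1/2$ for all $(\pi,\beta)$.

Fix $(\pi,\beta)$. By (1) and the Markov property, $\psi(Z_1),\dots,\psi(Z_N)$ are martingale differences. The inequality $e^{u-u^2}\le1+u$ for $|u|\le1/2$ (Cesa-Bianchi et al. 2007) gives

$$\mathbb E\exp\big\{N(\pm t\,\mathbb P_N\psi-t^2\,\mathbb P_N\psi^2)\big\}\le\mathbb E\prod_{i=1}^N\big(1\pm t\psi(Z_i)\big)=1 .$$

By Markov's inequality, with probability at least $1-2e^{-x}$,

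$$|\mathbb P_N\psi|\le t\,\mathbb P_N\psi^2+\frac{x}{Nt}. \tag{14}$$

Take $1/N$-nets of $\Pi$ and $\bar B$. Their product has at most $N^{C_2\mathrm{VC}(\Pi)+2}/4$ points, so (14) holds at all of them with probability at least $1-1/(2N)$. On $\Omega_N$, the right side of (14) is at most $2\sigma\sqrt{x/N}$. Since $\psi^{\pi,\beta}$ is Lipschitz in $(\pi,\beta)$, passing from the net to $\Pi\times\bar B$ costs $O(1/N)$. Thus, with probability at least $1-1/N$, both (13) and

$$\sup_{\pi,\beta}|\mathbb P_N\psi^{\pi,\beta}|\le2\sqrt{2\Sigma x/N}+O(\tau^2)$$

hold. As $4\sqrt2<6$, this proves (4).

Finally, $\alpha<1$ gives $\tau^2=o(N^{-1/2})$. If $\Sigma>0$, the right side of (4) is therefore of smaller order than that of (5), which proves (5). ∎
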